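\documentclass[11pt]{article}
\usepackage[nohead,margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\numberwithin{equation}{section}

\title{A Short Proof of Uniqueness for Coefficients and Source\\ in Subdiffusion with One Passive Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng, Feizmohammadi, Jin and Kian showed that the flux of a one-dimensional subdiffusion, recorded at one end point after the source has been switched off, determines a partially known coefficient together with the source. We give a short, self-contained proof. In place of theorems on the density of zeros and on inverse spectral problems with partial data, we apply the maximum principle to the product of a Wronskian and the boundary trace of a resolvent. The argument also covers an unknown time profile, interior data and cylindrical domains. It shows that the original statement needs a correction at the order $\alpha=\frac12$: the coefficient is always determined, but the source is not in an exceptional case, which we identify exactly.
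\end{abstract}

\section{Introduction}

In aquifers, membranes and other disordered media, particles often spread more slowly than Brownian motion predicts \cite{MJCB}. A standard model for this behavior is the subdiffusion equation, whose time derivative has order $\alpha\in(0,1)$. Its solutions have memory: they retain information about a source long after the source has stopped.

Inverse problems for this equation are surveyed in \cite{KR}. For a known medium, Janno and Kian \cite{JK} and Yamamoto \cite{Y} used the memory to recover a source from later observations, and Janno \cite{J} has treated general space-time sources for irrational $\alpha$. When the medium is also unknown and cannot be probed, the measurement is called \emph{passive}. Feizmohammadi \cite{F} solved such problems for one-dimensional heat and wave equations, and Deng, Feizmohammadi, Jin and Kian \cite{DFJK} did so for subdiffusion.

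The main obstacle is that the data reveal only those eigenvalues that the unknown source excites. In \cite{F,DFJK} it is overcome by counting. Remling's Paley--Wiener theorem for Schr\"odinger operators \cite{R} and Levinson's density theorem \cite{L} bound the proportion of missing eigenvalues. A theorem of Gesztesy and Simon \cite{GS}, or of Guo and Wei \cite{GW} for interior data, then recovers the potential from the remaining ones. The later work \cite{FK}, on data at both end points, also goes through Levinson's theorem.

In this work we show that no counting is needed. The Laplace transform of the data involves a meromorphic function $G$ whose poles correspond exactly to the excited eigenvalues, and which decays exponentially because the source lies away from the observer. The Wronskian $W$ that compares two media vanishes at these poles and grows more slowly than $G$ decays. The maximum principle gives $GW=0$, and the theorem follows.

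\subsection{Problem formulation and main results}
Fix $\ell,T>0$ and $\alpha\in(0,1)$. For real-valued $b\in C^1([0,\ell])$, $q\in C([0,\ell])$, $f\in L^2(0,\ell)$ and $\sigma\in L^2(0,T)$, consider
\begin{equation}\label{eq}
\left\{\begin{aligned}
\partial_t^\alpha u-\partial_x^2u+b\,\partial_xu+qu&=\sigma(t)f(x)&&\text{in }(0,\ell)\times(0,T),\\
u(0,t)=u(\ell,t)&=0,&&t\in(0,T),\\
u(x,0)&=0,&&x\in(0,\ell).
\end{aligned}\right.
\end{equation}
Let $I^\alpha$ denote convolution in time with $t^{\alpha-1}/\Gamma(\alpha)$. A solution is a function $u\in L^2(0,T;H^2\cap H_0^1)$ with $u=I^\alpha(\sigma f+\partial_x^2u-b\,\partial_xu-qu)$. This is the class used in \cite{DFJK}, since the space $H_\alpha$ there is the range of $I^\alpha$ on $L^2$ and the Caputo derivative $\partial_t^\alpha$ is the inverse of $I^\alpha$ \cite[Chapter 2]{KRY}. We assume that, for some $T_0\in(0,T)$,
\begin{equation}\label{off}
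\sigma(t)=0,\qquad t>T_0.
\end{equation}
The Laplace transform $\hat\sigma$ is then entire. We also fix an increasing sequence $(t_n)$ in $(T_0,T)$ with limit $T$.
\begin{itemize}
\item[({\bf IP})] \emph{Do the numbers $\partial_xu(\ell,t_n)$, $n\in\N$, determine both the medium and the source?}
\end{itemize}

Put $V=-\frac12b'+\frac14b^2+q$, and let $A=-\partial_x^2+V$ with domain $D(A)=H^2\cap H_0^1(0,\ell)$. We call the pair $(A,\sigma)$ \emph{exceptional} if
\begin{equation}\label{exc}
\alpha=\tfrac12\quad\text{and, for some }\lambda>0,\quad \pm\lambda\text{ are both eigenvalues of }A\text{ and }\hat\sigma(\lambda^2)=0.
\end{equation}
This cannot occur if $\sigma\not\equiv0$ has one sign. Nor can it occur if $q\ge0$, because $\langle Ay,y\rangle=\int_0^\ell\big((y'+\frac12by)^2+qy^2\big)\d x$.

From now on, $(b_j,q_j,f_j,\sigma_j)$, $j=1,2$, are two sets of data as above, with $\sigma_j\not\equiv0$ satisfying \eqref{off} and with $f_1\not\equiv0$. We write $u_j$, $V_j$, $A_j$ for the associated objects. The main theorem concerns a known time profile.

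\begin{thmx}\label{A}
Let $\sigma_1=\sigma_2=\sigma$, and suppose that for some $r\in(0,\ell)$
\begin{equation}\label{supp}
\supp f_1\subset[0,r],\qquad \supp(V_1-V_2)\subset\big[0,\tfrac{\ell-r}2\big).
\end{equation}
Suppose also that either {\rm(i)} $q_1=q_2$ and $b_1(\ell)=b_2(\ell)$, or {\rm(ii)} $b_1=b_2$. If
\begin{equation}\label{data}
\partial_xu_1(\ell,t_n)=\partial_xu_2(\ell,t_n),\qquad n\in\N,
\end{equation}
then $b_1=b_2$ and $q_1=q_2$. Moreover $f_1=f_2$, unless $(A_1,\sigma)$ is exceptional.
\end{thmx}

The first theorem of \cite{DFJK} has the same hypotheses and asserts $f_1=f_2$ without exception. \emph{In that form it is false.} Proposition \ref{counter} shows that, whenever $(A_1,\sigma)$ is exceptional, every $f_1$ shares its data with some $f_2\ne f_1$. Thus Theorem \ref{A} proves the original assertion in every case in which it is true.

For irrational orders the time profile may be unknown.

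\begin{thmx}\label{B}
If $\alpha$ is irrational, the hypothesis $\sigma_1=\sigma_2$ can be dropped from Theorem \ref{A}, and \eqref{data} implies
\begin{equation}\label{all}
b_1=b_2,\qquad q_1=q_2,\qquad \sigma_1(t)f_1(x)=\sigma_2(t)f_2(x).
\end{equation}
\end{thmx}

Our proofs relate to earlier work as follows.
\begin{enumerate}
\item[(a)] Dividing a Wronskian by a characteristic function and applying Liouville's theorem is the method of Hochstadt and Lieberman \cite{HL}. It was developed in \cite{GS} and used for subdiffusion in \cite{JLY}. What we add is that the resolvent trace $G$ is a ready-made multiplier with the right poles and the right decay (Proposition \ref{key}). This replaces the results of \cite{R,L,GS,GW}.
\item[(b)] Comparing branches of the Laplace transform is due to Janno and Kian \cite{JK}, and the use of infinitely many branches for irrational $\alpha$ to Janno \cite{J}. We carry out both by the substitution $p=e^\zeta$. No Mittag-Leffler functions or limits along a cut are needed.
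\item[(c)] The change of unknown that removes $b$, and the reduction of the cylinder to an interval, are as in \cite{F,DFJK}. The only inverse spectral result we use is the Borg--Marchenko theorem, and we include Bennewitz's short proof of it \cite{B}.
\end{enumerate}

The remaining two theorems of \cite{DFJK} follow in the same way. In both we assume that $\sigma_1=\sigma_2$ if $\alpha$ is rational. For interior data there is no exceptional case.

\begin{thmx}\label{C}
Let $0<a_1<a_2<\ell$, and let $J\subset(0,\ell)$ be a compact interval with $a_2$ in its interior. Suppose that
\begin{equation}\label{int}
V_1=V_2\text{ on }[a_1,a_2],\qquad b_1(a_2)=b_2(a_2),\qquad \supp f_1\subset[0,r],
\end{equation}
where $0<r<\min(\ell-2a_1,2a_2-\ell)$. Suppose also that $q_1=q_2$ or $b_1=b_2$. If $u_1(\cdot,t_n)=u_2(\cdot,t_n)$ on $J$ for all $n$, then \eqref{all} holds.
\end{thmx}

Finally, let $\Omega=(0,\ell)\times\omega$, where $\omega\subset\R^{d-1}$ is a bounded $C^2$ domain with Dirichlet eigenvalues $\mu_m$. For $g_j\in L^2(\Omega)$, let $v_j$ solve
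\[
\partial_t^\alpha v_j-\Delta v_j+b_j(x_1)\partial_{x_1}v_j+q_j(x_1)v_j=\sigma_j(t)g_j(x)
\]
with zero initial and boundary values.

\begin{thmx}\label{D}
Let $r\in(0,\ell)$, let $g_1\not\equiv0$ vanish for $x_1>r$, and let $\supp(V_1-V_2)\subset[0,\frac{\ell-r}2)$. Assume {\rm(i)} or {\rm(ii)} of Theorem \ref{A}. If $\partial_{x_1}v_1(\ell,\cdot,t_n)=\partial_{x_1}v_2(\ell,\cdot,t_n)$ on $\omega$ for all $n$, then $b_1=b_2$ and $q_1=q_2$. Moreover $\sigma_1g_1=\sigma_2g_2$, unless $(A_1+\mu_m,\sigma_1)$ is exceptional for some $m$.
\end{thmx}

\subsection{Organization}
Section \ref{sec:prelim} contains two propositions, one on the forward problem and one on the poles of $G$. Section \ref{sec:proof} proves the theorems. As in \cite{DFJK}, we obtain stronger versions in which neither $b$ nor $q$ is known. Section \ref{sec:disc} gives the counterexample. Two classical facts about ordinary differential equations are proved in the appendix.

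\section{Preliminaries}\label{sec:prelim}
Let $x_0=\ell$, except in Section \ref{ssec:C}, and put
\begin{equation}\label{gauge}
\rho(x)=e^{-\frac12\int_{x_0}^xb(y)\d y},\qquad \tilde u=\rho u,\qquad \tilde f=\rho f.
\end{equation}
Then \eqref{eq} becomes $\tilde u=I^\alpha(\sigma\tilde f-A\tilde u)$, and $\partial_x\tilde u(\ell,t)=\partial_xu(\ell,t)$ when $x_0=\ell$. The operator $A$ is self-adjoint, with simple eigenvalues $\lambda_1<\lambda_2<\dots\to\infty$ and a real orthonormal basis of eigenfunctions $\varphi_n$. Its resolvent is meromorphic with values in $D(A)\subset C^1([0,\ell])$. We define
\begin{equation}\label{G}
G(z)=\partial_x\big[(A+z)^{-1}\tilde f\,\big](\ell)=\sum_{n\ge1}\frac{\langle\tilde f,\varphi_n\rangle\,\varphi_n'(\ell)}{z+\lambda_n}.
\end{equation}
Since $\varphi_n'(\ell)\ne0$, the poles of $G$ are simple, and they are exactly the points $-\lambda_n$ with $\langle\tilde f,\varphi_n\rangle\ne0$. In particular, \emph{$G$ has a pole unless $f\equiv0$}.

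\begin{proposition}\label{forward}
Assume \eqref{off}. Problem \eqref{eq} has a unique solution, and $\tilde u$ extends to a $D(A)$-valued function on $(0,\infty)$ which is analytic for $t>T_0$ and whose Laplace transform, for large $\Re p$, is
\[
U(p)=\hat\sigma(p)(A+p^\alpha)^{-1}\tilde f.
\]
\end{proposition}

\begin{proof}
The solution is unique because the Fourier coefficients of a difference of solutions satisfy the homogeneous Volterra equations $y_n=-\lambda_nI^\alpha y_n$.

Since $A$ is self-adjoint and bounded below, $\|(A+z)^{-1}\|\le C/|z|$ for large $z$ with $|\arg z|\le\alpha\pi$. Hence, for large $c$, the function $(A+p^\alpha)^{-1}\tilde f$ is holomorphic and bounded in $D(A)$ outside the half-strip $S=\{\Re p<c,\ |\Im p|<c\}$. So $U$ lies in the Hardy space of the half-plane $\Re p>c$. By the Paley--Wiener theorem it is the Laplace transform of a function $v$ with $e^{-ct}v\in L^2(0,\infty;D(A))$, and
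\[
v(t)=\lim_{N\to\infty}\frac1{2\pi i}\int_{c-iN}^{c+iN}e^{pt}U(p)\d p\qquad\text{in }L^2_{\rm loc}.
\]
The functions $v$ and $I^\alpha(\sigma\tilde f-Av)$ have the same Laplace transform, so $v=\tilde u$ on $(0,T)$.

Let $t>T_0$. For $\Re p\le c$ and $p\notin S$, condition \eqref{off} gives $\|e^{pt}U(p)\|_{D(A)}\le Ce^{(t-T_0)\Re p}$. By Cauchy's theorem we may replace the segment by $\partial S$ together with the two half-lines $\{\Re p\le c,\ \Im p=\pm N\}$. The integrals over these half-lines tend to zero, by the Riemann--Lebesgue lemma for $\hat\sigma$ and dominated convergence. Thus $v(t)=\frac1{2\pi i}\int_{\partial S}e^{pt}U(p)\d p$, and this integral is holomorphic for $\Re t>T_0$.
\end{proof}

Let $s(x,z)$ solve $s''=(V+z)s$ with $s(0)=0$ and $s'(0)=1$, where primes denote $x$-derivatives. Both $s$ and $s'$ are entire in $z$. Let $Q_n$ be the square contour
\[
Q_n=\big\{k\in\C:\ \max(|\Re k|,|\Im k|)=(n+\tfrac12)\pi/\ell\big\}.
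\]
We use the classical bounds of Lemma \ref{bounds}:
\begin{equation}\label{est}
|k\,s(x,k^2)|\le Ce^{x|\Re k|}\quad(|k|\ge1),\qquad
|k\,s(\ell,k^2)|\ge\tfrac18e^{\ell|\Re k|}\quad(k\in Q_n,\ n\text{ large}).
\end{equation}
The next proposition is the main step.

\begin{proposition}\label{key}
Let $f\not\equiv0$ be supported in $[0,r]$, and let $a\ge0$ satisfy $r+2a<\ell$. Let $W$ be entire, with $|W(k^2)|\le Ce^{2a|\Re k|}$ for $|k|\ge1$. If $W$ vanishes at all but finitely many poles of $G$, then $W\equiv0$.
\end{proposition}

\begin{proof}
Let $w=(A+z)^{-1}\tilde f$. Multiplying $-w''+(V+z)w=\tilde f$ by $s$ and integrating by parts gives
\[
G(z)=-\frac1{s(\ell,z)}\int_0^r\tilde f(x)s(x,z)\d x.
\]
By \eqref{est}, the function $H(k)=G(k^2)W(k^2)$ satisfies
\begin{equation}\label{H}
|H(k)|\le Ce^{-(\ell-r-2a)|\Re k|},\qquad k\in Q_n,\ n\text{ large}.
\end{equation}
The poles of $G$ are simple, so $H$ has only finitely many poles. The maximum principle between consecutive squares shows that $H$ is bounded near infinity, and hence holomorphic there. By \eqref{H}, $H$ decays faster than any power along the points $k=(n+\frac12)\pi/\ell$. Therefore $H\equiv0$. Since $G\not\equiv0$, we get $W\equiv0$.
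\end{proof}

\section{Proofs of the main results}\label{sec:proof}
We attach the index $j$ to $\rho$, $\tilde f$, $G$ and $s$, and put $\gamma=e^{2\pi i\alpha}\ne1$. The identity $V_1=V_2$ is equivalent to
\begin{equation}\label{ode}
(b_1-b_2)'=\tfrac12(b_1+b_2)(b_1-b_2)+2(q_1-q_2),
\end{equation}
whose integrated form appears in \cite[Theorem 3.1]{DFJK}. If $b_1=b_2$, it gives $q_1=q_2$. If $q_1=q_2$ and $b_1(x_0)=b_2(x_0)$, it gives $b_1=b_2$. In both cases $\rho_1=\rho_2$. Hence each theorem of the introduction follows from its stronger version below.

\subsection{Proof of Theorem \ref{A}}

\begin{theorem}\label{A1}
Assume $\sigma_1=\sigma_2=\sigma$, \eqref{supp} and \eqref{data}. Then $V_1=V_2$. Moreover $\tilde f_1=\tilde f_2$, unless $(A_1,\sigma)$ is exceptional.
\end{theorem}

\begin{proof}
\emph{Step 1: the poles of $D=G_1-G_2$.} By Proposition \ref{forward}, the function $h(t)=\partial_x\tilde u_1(\ell,t)-\partial_x\tilde u_2(\ell,t)$ is analytic on $(T_0,\infty)$. Its zeros $t_n$ accumulate at $T$, so $h=0$ on $(T_0,\infty)$ and $\hat h$ is entire. Taking Laplace transforms at $p=e^\zeta$, we obtain
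\begin{equation}\label{main}
\hat\sigma_1(e^\zeta)G_1(e^{\alpha\zeta})-\hat\sigma_2(e^\zeta)G_2(e^{\alpha\zeta})=\hat h(e^\zeta).
\end{equation}
This holds for large real $\zeta$, hence as an identity of meromorphic functions of $\zeta\in\C$. Replace $\zeta$ by $\zeta+2\pi i$. Since $\hat\sigma_1=\hat\sigma_2\not\equiv0$, we get
\begin{equation}\label{rot}
D(\gamma z)=D(z).
\end{equation}
The poles of $D$ are simple, real and bounded above. Comparing residues in \eqref{rot} shows that $0$ is not a pole. If $z\ne0$ is a pole, so is $\gamma z$, which forces $\gamma=-1$. Thus $D$ has no poles unless $\alpha=\frac12$, and in that case they come in pairs $\pm\lambda$. In all cases $D$ has finitely many poles.

\emph{Step 2: the potential.} By \eqref{supp}, $V_1-V_2$ is supported in $[0,a]$ for some $a\ge0$ with $r+2a<\ell$. Since $(s_1's_2-s_1s_2')'=(V_1-V_2)s_1s_2$, we have
\[
W(z):=(s_1's_2-s_1s_2')(\ell,z)=\int_0^a(V_1-V_2)s_1s_2\d x.
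\]
So $|W(k^2)|\le Ce^{2a|\Re k|}$ by \eqref{est}. By Step 1, all but finitely many poles $z$ of $G_1$ are poles of $G_2$. At such a point $-z$ is an eigenvalue of both operators, so $s_1(\ell,z)=s_2(\ell,z)=0$ and $W(z)=0$. Proposition \ref{key} gives $W\equiv0$, and Lemma \ref{BM} gives $V_1=V_2$.

\emph{Step 3: the source.} Now $A_1=A_2$, so $D$ is the function \eqref{G} for the source $\tilde f_1-\tilde f_2$. If this source is nonzero, $D$ has a pole. By Step 1, $\alpha=\frac12$ and $D$ has poles $\pm\lambda$ with $\lambda>0$, so $\pm\lambda$ are eigenvalues of $A_1$. By \eqref{main}, $\hat\sigma(z^2)D(z)=\hat h(z^2)$ is entire, so $\hat\sigma(\lambda^2)=0$. This is \eqref{exc}.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{theorem}\label{B1}
Let $\alpha$ be irrational, and assume \eqref{supp} and \eqref{data}. Then $V_1=V_2$, and there is $\beta\in\R\setminus\{0\}$ with $\sigma_2=\beta\sigma_1$ and $\tilde f_1=\beta\tilde f_2$.
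\end{theorem}

\begin{proof}
The derivation of \eqref{main} did not use $\sigma_1=\sigma_2$. Fix $p>0$ and take $\zeta=\log p+2\pi in$, $n\ge1$. Then
\[
\hat\sigma_1(p)G_1(z)-\hat\sigma_2(p)G_2(z)=\hat h(p)
\]
at the points $z=\gamma^np^\alpha$. These are infinitely many distinct nonreal points of a circle, so the identity holds for all $z$. Fix a pole of $G_1$, and let $\kappa_j\in\R$ be the residue of $G_j$ there. Then $\kappa_1\hat\sigma_1(p)=\kappa_2\hat\sigma_2(p)$ for all $p>0$, with $\kappa_1\ne0$. Since $\sigma_1\not\equiv0$, it follows that $\kappa_2\neq0$ and $\sigma_2=\beta\sigma_1$ with $\beta=\kappa_1/\kappa_2$. Now apply Theorem \ref{A1} to the sources $\sigma_1f_1$ and $\sigma_1(\beta f_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}\label{ssec:C}
Here we take $x_0=a_2$ in \eqref{gauge}. Let $\psi_j(x,z)$ solve $\psi_j''=(V_j+z)\psi_j$ with $\psi_j(\ell)=0$ and $\psi_j'(\ell)=1$.

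\begin{theorem}\label{C1}
Under the hypotheses of Theorem \ref{C}, without the assumption that $q_1=q_2$ or $b_1=b_2$, the conclusions of Theorem \ref{B1} hold.
\end{theorem}

\begin{proof}
Put $K_j(z)=\rho_j^{-1}(A_j+z)^{-1}\tilde f_j|_J\in C^1(J)$. No eigenfunction vanishes identically on $J$, so $K_j$ has the same poles as $G_j$. Identity \eqref{main} holds with $K_j$ in place of $G_j$ and with $h=(u_1-u_2)|_J$. If $\alpha$ is irrational, the proof of Theorem \ref{B1} gives $\sigma_2=\beta\sigma_1$, and we absorb $\beta$ into $f_2$. So we may assume $\sigma_1=\sigma_2$.

By Step 1 above, $D=K_1-K_2$ satisfies \eqref{rot} and has finitely many poles. At any other pole $z$ of $G_1$ the residues of $K_1$ and $K_2$ agree. That is, there are eigenfunctions $y_j$ of $A_j$ with eigenvalue $-z$ such that
\begin{equation}\label{res}
y_1/\rho_1=y_2/\rho_2\quad\text{on }J.
\end{equation}
Since $b_1(a_2)=b_2(a_2)$, the functions $y_1$ and $y_2$ have the same Cauchy data at $a_2$. Both $s_j(\cdot,z)$ and $\psi_j(\cdot,z)$ are multiples of $y_j$. Hence $z$ is a zero of
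\begin{align*}
W_-&=(s_1's_2-s_1s_2')(a_2,\cdot)=\int_0^{a_1}(V_1-V_2)s_1s_2\d x,\\
W_+&=(\psi_1'\psi_2-\psi_1\psi_2')(a_2,\cdot)=-\int_{a_2}^\ell(V_1-V_2)\psi_1\psi_2\d x.
\end{align*}
Proposition \ref{key}, with $a=a_1$ and with $a=\ell-a_2$, gives $W_\pm\equiv0$. Lemma \ref{BM}, applied on $[0,a_2]$ and after reflection on $[a_2,\ell]$, gives $V_1=V_2$.

Proposition \ref{key} with $W=1$ shows that $G_1$ has infinitely many poles, so \eqref{res} holds for some $z$. Now $y_1=y_2$, so $\rho_1=\rho_2$ on $J$. By \eqref{rot}, the function $w(z)=(A_1+z)^{-1}(\tilde f_1-\tilde f_2)$ satisfies $w(\gamma z)=w(z)$ on $J$. Applying $-\partial_x^2+V_1$ gives $\gamma z\,w(\gamma z)=z\,w(z)$ on $J$, and hence $w=0$ there. Taking residues, we find that $\tilde f_1-\tilde f_2$ is orthogonal to every eigenfunction.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

\begin{theorem}\label{D1}
Under the hypotheses of Theorem \ref{D}, without {\rm(i)} or {\rm(ii)}, we have $V_1=V_2$ and $\sigma_2=\beta\sigma_1$ for some $\beta\neq0$. Moreover $\rho_1g_1=\beta\rho_2g_2$, unless some $(A_1+\mu_m,\sigma_1)$ is exceptional.
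\end{theorem}

\begin{proof}
The proof of Proposition \ref{forward} applies unchanged to $-\Delta+V_j(x_1)$ on $H^2\cap H_0^1(\Omega)$, so the data are well defined. Let $(e_m)$ be an orthonormal basis of Dirichlet eigenfunctions of $\omega$. Then $\int_\omega v_je_m\d x'$ solves \eqref{eq} with potential $q_j+\mu_m$ and source $f_{j,m}=\int_\omega g_je_m\d x'$, and \eqref{data} holds for these solutions. Choose $m$ with $f_{1,m}\not\equiv0$. Theorems \ref{A1} and \ref{B1} give $V_1=V_2$ and $\sigma_2=\beta\sigma_1$. Steps 1 and 3 in the proof of Theorem \ref{A1} do not use $f_1\not\equiv0$. They therefore give $\rho_1f_{1,m}=\beta\rho_2f_{2,m}$ for every $m$ such that $(A_1+\mu_m,\sigma_1)$ is not exceptional.
\end{proof}

\section{A counterexample and discussion}\label{sec:disc}
The exception in Theorem \ref{A} cannot be removed or narrowed.

\begin{proposition}\label{counter}
If $(A,\sigma)$ is exceptional, there is $f\not\equiv0$ such that the solution of \eqref{eq} satisfies $\partial_xu(\ell,t)=0$ for all $t\in(T_0,T)$.
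\end{proposition}

\begin{proof}
Let $y_\pm$ be the eigenfunctions with eigenvalues $\pm\lambda$ and $y_\pm'(\ell)=1$, and take $\tilde f=y_--y_+$. Then
\[
G(z)=\frac1{z-\lambda}-\frac1{z+\lambda}=\frac{2\lambda}{z^2-\lambda^2}.
\]
Since $\alpha=\frac12$, the flux has Laplace transform $2\lambda\hat\sigma(p)/(p-\lambda^2)$. For $t>T_0$ we get
\[
\partial_xu(\ell,t)=2\lambda\int_0^te^{\lambda^2(t-\tau)}\sigma(\tau)\d\tau=2\lambda e^{\lambda^2t}\hat\sigma(\lambda^2)=0.\qedhere
\]
\end{proof}

For a concrete example, take $\alpha=\frac12$, $\ell=\pi$, $b_j=0$ and $q_j=-\frac52$. The first two eigenvalues are $\mp\frac32$. Let $f_1\not\equiv0$ be supported in $[0,r]$, and put
\[
\sigma(t)=e^{9t/4}\sin(2\pi t/T_0)\,\mathbf 1_{(0,T_0)}(t),\qquad f_2(x)=f_1(x)+2\sin x+\sin2x.
\]
All hypotheses of the first theorem of \cite{DFJK} hold, as does \eqref{data}, but $f_1\ne f_2$. The proof there compares series whose denominators, for $\alpha=\frac12$, are $z^2+\lambda_n^2$. The terms coming from two opposite eigenvalues can then cancel. Multiplying the source of Proposition \ref{counter} for $A_1+\mu_m$ by $e_m(x')$ shows that the exception in Theorem \ref{D} is also necessary.

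For $\alpha\ne\frac12$ our proof gives slightly more than Theorem \ref{A}: the interval $[0,\frac{\ell-r}2)$ in \eqref{supp} may be closed. Indeed, $D$ then has no poles, so $G_1W$ is entire. When $r+2a=\ell$, \eqref{est} still gives $G_1(k^2)W(k^2)=O(|k|^{-2})$ on $Q_n$, and so $G_1W\equiv0$.

\appendix
\section{Appendix}
The two lemmas below are classical and hold on any interval. The first is the basic estimate of \cite[Chapter 1]{PT}.

\begin{lem}\label{bounds}
The bounds \eqref{est} hold, uniformly in $x\in[0,\ell]$.
\end{lem}

\begin{proof}
Variation of constants gives
\[
k\,s(x,k^2)=\sinh kx+\int_0^x\sinh\big(k(x-y)\big)V(y)s(y,k^2)\d y.
\]
Since $|\sinh kx|\le e^{x|\Re k|}$, Gronwall's inequality for $e^{-x|\Re k|}|k\,s(x,k^2)|$ yields the first bound. Inserting it in the integral gives $|k\,s(\ell,k^2)-\sinh k\ell|\le C|k|^{-1}e^{\ell|\Re k|}$. The identity $|\sinh(\xi+i\eta)|^2=\sinh^2\xi+\sin^2\eta$ shows that $|\sinh k\ell|\ge\frac14e^{\ell|\Re k|}$ on $Q_n$. The second bound follows.
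\end{proof}

The second is the Borg--Marchenko theorem. The proof is that of Bennewitz \cite{B}, specialized to a bounded interval.

\begin{lem}\label{BM}
If $(s_1's_2-s_1s_2')(\ell,z)=0$ for all $z$, then $V_1=V_2$ on $[0,\ell]$.
\end{lem}

\begin{proof}
Let $\theta_j$ and $\psi_j$ solve $y''=(V_j+z)y$ with Cauchy data $(1,0)$ and $(0,1)$ at $\ell$. By hypothesis, $m(z)=s_j'(\ell,z)/s_j(\ell,z)$ does not depend on $j$. Since $s_j/s_j(\ell)=\theta_j+m\psi_j$, we have
\[
\theta_1\psi_2-\theta_2\psi_1=\frac{s_1}{s_1(\ell)}\,\psi_2-\frac{s_2}{s_2(\ell)}\,\psi_1.
\]
Fix $x$ and put $z=k^2$. The left side is entire in $k$. By reflection, the first bound in \eqref{est} gives $|k\psi_j|\le Ce^{(\ell-x)|\Re k|}$, so the right side is $O(1/|k|)$ on $Q_n$. By the maximum principle both sides vanish identically.

Now fix a real $z>\max_j\|V_j\|_\infty$, so that $\psi_j<0$ on $[0,\ell)$. Then $\theta_1/\psi_1=\theta_2/\psi_2$ there, and $(\theta_j/\psi_j)'=-\psi_j^{-2}$. Hence $\psi_1=\psi_2$, and $V_1+z=\psi_1''/\psi_1=V_2+z$.
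\end{proof}

\end{document}
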